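\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{res}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[LG/CY correspondence and K3 surfaces]{The Landau-Ginzburg/Calabi-Yau correspondence fails for the reduced invariants of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

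\begin{abstract}
The Landau-Ginzburg/Calabi-Yau correspondence is known in all genera for the cubic curve and the quintic 3-fold. Curves on a K3 surface are counted by the reduced Gromov-Witten invariants, and we prove that these obey no such correspondence. We continue the reduced potentials of all genera over the whole K\"ahler moduli space, find all their singularities, and determine all algebraic differential relations among the potentials and their modular transforms. The only relation is an elementary one between genus zero and genus one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

\subsection{The correspondence in dimension two}
A Fermat polynomial $W=\sum_{i=1}^r x_i^r$ defines two curve counting theories. One is the Gromov-Witten (GW for short) theory of the Calabi-Yau (CY for short) hypersurface $W^{-1}(0)\subset\PP^{r-1}$. The other is the Fan-Jarvis-Ruan-Witten (FJRW for short) theory \cite{FJR} of the Landau-Ginzburg (LG for short) model
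\[ [\CC^r/\ZZ_r]\xrightarrow{\ W\ }\CC. \]
According to Witten \cite{Wit}, these are two phases of one theory. In the formulation of Chiodo and Ruan \cite{CR}, the GW potentials continue analytically from the large radius limit to the Gepner point, where a symplectic transformation turns them into the FJRW potentials. Choi and Kiem \cite{CK} constructed moduli stacks of quasi-maps which interpolate between the two phases of the quintic.

The correspondence has now been proved in all genera for $r=3$ by Li, Shen and Zhou \cite{LSZ}, and for $r=5$ by Guo, Janda and Ruan \cite{GJR} and in \cite{MSP}. When $r\ge 6$, the GW invariants of genus $g\ge2$ vanish for dimension reasons. This leaves $r=4$, the quartic K3 surface. Its ordinary GW invariants vanish in all positive degrees, so the ordinary correspondence \cite{CIR} says nothing about its curves. The curves are counted by the \emph{reduced} invariants, which are nontrivial in every genus. We are thus led to ask:

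\medskip
{\it Does the reduced GW theory of a K3 surface have an LG phase?}
\medskip

The answer is no. Let $F_g(s)$ be the genus $g$ reduced potential of a K3 surface of degree $2N$, as a function of the K\"ahler parameter $s$ in the upper half plane $\HH$ (Definition \ref{defF}). We prove the following for every $N\ge 1$.
\begin{enumerate}
\item Each $F_g$ continues analytically along all paths in the complement of
\begin{equation}\label{Sigma}
\Sigma=\Big\{\sigma_{k,j}=\frac{j+2i\sqrt N}{k}\ \Big|\ k\in\ZZ_{>0},\ j\in\ZZ\Big\}\subset\HH,
\end{equation}
and every point of $\Sigma$ is a square root branch point, with an explicit singular part (Theorem \ref{thmcont}).
\item The functions $F_0,F_2,F_3,\dots$ and all their derivatives are algebraically independent over the field $\cM$ of meromorphic functions on $\HH$. They stay independent when we adjoin their transforms by rational M\"obius transformations belonging to distinct cusps (Theorem \ref{thmmain}). The omitted potential $F_1$ is a constant multiple of $F_0''$.
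\item No $F_g$ satisfies an algebraic differential equation over $\cM$, and the $F_g$ do not all lie in a finitely generated ring (Corollary \ref{corfg}).
\item For the quartic surface, the potentials do reach the Gepner point. But an algebraic differential expression in them satisfies the $\ZZ_4$ selection rule of the LG side only if it is algebraic over $\cM$, that is, only if it does not involve the potentials at all (Theorem \ref{thmLG}).
\end{enumerate}

The field $\cM$ contains all quasi-modular forms of all levels, and the periods of the mirror quartic. Hence (3) excludes the polynomial form of the correspondence proved for the quintic in \cite{GJR}, and (4) excludes the form with a quantized symplectic transformation.

The result is a negative one, and its scope is limited in two ways. We treat the curve classes which are multiples of the polarization; these are all the classes on a very general polarized K3 surface. Also, we do not decide whether the moduli stack of $4$-spin curves carries some natural reduced cycle. We show only that the potential of such a cycle cannot be related to the reduced GW potentials in the way that the two sides of the quintic are related.

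\subsection{The role of the cosection}
A cosection of the obstruction sheaf can be used in two ways \cite{KL}. Where it degenerates, it localizes the virtual cycle. This is how the invariants of both phases of the quintic are defined in \cite{CK}. Where it is surjective, the virtual cycle vanishes, and removing the trivial quotient from the obstruction theory gives a reduced cycle of one dimension more. The holomorphic symplectic form of a K3 surface gives a cosection of the second kind.

In dimensions one and three, the LG phase shows itself through a finite symmetry of the K\"ahler moduli space at the Gepner point. Our results say that the second use of a cosection destroys this symmetry, and that no correction by modular forms or by potentials of other genera restores it.

\subsection{Method and earlier work}
Our only geometric input is the Katz-Klemm-Vafa formula \cite{KKV}, proved for all curve classes by Pandharipande and Thomas \cite{PT}. It expresses the degree $d$ invariants through the Fourier coefficients, at the indices $Nd^2$, of quasi-modular forms with a pole at the cusp. We expand these coefficients by the circle method of Hardy, Ramanujan and Rademacher \cite{Rad}. Each term of the expansion contributes a row of branch points, and the monodromy around a branch point changes the sign of one algebraic function. A polynomial relation among the potentials must survive all these sign changes. This reduces (2) to the linear independence of certain sums of Bessel functions. The latter follows from a triangularity argument, except in genus $1$, where it fails, and in genus $12$, where we use the prime $23$ in the denominator of the Bernoulli number $B_{22}$.

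The use of the circle method to continue such a series is due to Borcherds \cite{Bor95}. In his setting the singularities are logarithmic and the result is automorphic. This is also the situation for a complete family of K3 surfaces, whose potentials are sums of reduced invariants weighted by Noether-Lefschetz numbers (See \cite{HM,MM,Bor98,MP} and Remark \ref{remNL}). For primitive classes, the reduced invariants are quasi-modular in the variable which records the \emph{square} of the class \cite{MPT}, and the modularity we use is of this kind. That variable is not the K\"ahler parameter $s$. For the quintic, finite generation was predicted by Yamaguchi and Yau \cite{YY} and is a theorem (See \cite{CGL,GJR}), and the singularity at the conifold point was determined in \cite{CGYZ}. Both statements fail for the reduced theory (Corollary \ref{corfg} and Example \ref{exgap}).

\subsection{Outline of the paper}
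In Section \ref{sec2}, we define the potentials and recall the Katz-Klemm-Vafa formula. In Section \ref{sec3}, we derive an asymptotic expansion of the invariants. Section \ref{sec4} gives the analytic continuation, and Section \ref{sec5} proves the algebraic independence. In Section \ref{sec6}, we apply it to the LG side of the quartic.

\section{Reduced invariants of K3 surfaces}\label{sec2}
In this section, we fix notation and collect the facts that we quote. Throughout, $\ee(x)=e^{2\pi i x}$.

Let $S$ be a smooth complex projective K3 surface with a primitive ample class $H$, and let $H^2=2N$. For $d\ge 1$, the stack $\overline M_g(S,dH)$ has a reduced virtual cycle of dimension $g$ (See \cite{MP}).

\begin{defi}\label{defF}
The \emph{reduced invariants} and the \emph{reduced potentials} are
\[
R_{g,d}=\int_{[\overline M_g(S,dH)]^{\mathrm{red}}}(-1)^g\lambda_g,\qquad F_g(s)=\sum_{d\ge1}R_{g,d}\,\ee(ds).
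\]
\end{defi}

If the complexified K\"ahler class is $tH$, then $s=2Nt$.

With $q=\ee(\tau)$, let $\Delta(\tau)=q\prod_{n\ge1}(1-q^n)^{24}$ and
\[
\vartheta(\tau,u)=2\sin(u/2)\prod_{n\ge1}\frac{(1-e^{iu}q^n)(1-e^{-iu}q^n)}{(1-q^n)^2}.
\]
Define holomorphic functions $f_g$ on $\HH$ and numbers $c_g(n)$ by
\[
Z(\tau,u)=\frac1{\Delta(\tau)\vartheta(\tau,u)^2}=\sum_{g\ge0}f_g(\tau)u^{2g-2},\qquad f_g(\tau)=\sum_{n\ge-1}c_g(n)q^n.
\]

\begin{theo}[\cite{PT}]\label{thmKKV}
For all $g\ge0$ and $d\ge1$,
\[ R_{g,d}=\sum_{l\mid d}l^{2g-3}\,c_g(Nd^2/l^2). \]
\end{theo}

In \cite{PT}, this is stated in terms of the BPS numbers $r_{g,\beta}$. The statement there says that $\sum_g r_{g,\beta}(2\sin(u/2))^{2g-2}$ is the coefficient of $q^{\beta^2/2}$ in $Z$. Substituting it into the definition of the BPS numbers gives the form above.

The function $\vartheta(\tau,2\pi\zeta)^2$ is a weak Jacobi form of weight $-2$ and index $1$ (See \cite{EZ}). Hence, if $\gamma\in SL_2(\ZZ)$ has bottom row $(k,-h)$ and $J=k\tau-h$, then
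\begin{equation}\label{jacobi}
Z(\tau,u)=J^{10}\exp\Big(\frac{iku^2}{2\pi J}\Big)\,Z(\gamma\tau,u/J).
\end{equation}

\begin{lemm}\label{lemg1}
We have $F_1=\frac{N}{48\pi^2}F_0''$.
\end{lemm}
\begin{proof}
Let $E_2=q\frac{d}{dq}\log\Delta$. The product formula gives $\vartheta=u(1-E_2u^2/24+\cdots)$. So $f_0=1/\Delta$ and $f_1=E_2/(12\Delta)=-\frac1{12}q\frac{d}{dq}f_0$. By Theorem \ref{thmKKV}, $R_{1,d}=-\frac{Nd^2}{12}R_{0,d}$.
\end{proof}

\section{Asymptotic expansion of the reduced invariants}\label{sec3}
In this section, we expand $R_{g,d}$ for large $d$, with an error of arbitrarily small exponential growth.

For $\nu\in\ZZ$, we write $I_\nu$ for the modified Bessel function with argument $2a$,
\[
I_\nu=\res_{v=0}\,v^{\nu-1}e^{a(v+1/v)}dv=\sum_{r\ge\max(0,-\nu)}\frac{a^{2r+\nu}}{r!\,(r+\nu)!}.
\]
We will use the standard facts
\begin{equation}\label{bessel}
I_{-\nu}=I_\nu,\qquad I_{\nu-1}-I_{\nu+1}=\frac{\nu}{a}I_\nu,\qquad I_\nu\sim\frac{e^{2a}}{\sqrt{4\pi a}}\quad(a\to+\infty).
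\end{equation}
Define $\beta_m\in\QQ$ by
\[
\frac1{4\sinh^2(w/2)}=\sum_{m\ge0}\beta_mw^{2m-2},\qquad\text{so that}\qquad \beta_m=-\frac{(2m-1)B_{2m}}{(2m)!}.
\]
Note that $(-1)^m\beta_m>0$ for all $m\ge 0$.

\begin{defi}
For $m,r\ge0$ and $g\geq 0$, let
\[
T_{m,r}=a^{-r}I_{13-2m-r},\qquad G_g(a)=\sum_{m+r=g}\frac{\beta_m}{r!}\,T_{m,r}.
\]
\end{defi}

Equivalently, as Laurent series in $w$,
\begin{equation}\label{Ggen}
\sum_{g\ge0}G_g(a)w^{2g-2}=\res_{v=0}\ \frac{v^{10}\exp\big(a(v+1/v)+w^2/(av)\big)}{4\sinh^2(w/2v)}\,dv.
\end{equation}
Let
\[ A_k(n)=\sum_{h\in(\ZZ/k)^\times}\ee\big((\bar h-nh)/k\big),\qquad h\bar h\equiv1\bmod k,\]
be the Kloosterman sum. It satisfies $A_1(n)=1$ and $|A_k(n)|\le k$. Below, $C$ denotes a constant depending on $g$, which may change from line to line.

\begin{lemm}\label{lemcircle}
For $n\ge1$, with $a_k=2\pi\sqrt n/k$,
\[
c_g(n)=n^{g-7}\sum_{k\le\sqrt n}A_k(n)\,a_kG_g(a_k)+O(n^C).
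\]
\end{lemm}
\begin{proof}
The number $c_g(n)$ is the integral of $f_g(\tau)\ee(-n\tau)$ over a horizontal segment of length one at height $1/n$. Let $Q=\lfloor\sqrt n\rfloor\ge\sqrt n/2$. The Farey dissection of order $Q$ divides the segment into at most $n$ arcs
\[
\tau=\frac hk+\theta+\frac in,\qquad -\theta'\le\theta\le\theta'',\qquad \frac1{2kQ}\le\theta',\theta''\le\frac1{kQ},
\]
indexed by $k\le Q$ and $h\in(\ZZ/k)^\times$.

On such an arc, write $k\tau-h=iz$, so that $z=k/n-ik\theta$ and $n^{-2}\le|z|^2\le5/n$. Choose $\gamma\in SL_2(\ZZ)$ with bottom row $(k,-h)$. Then $\gamma\tau\equiv-\bar h/k+i/(kz)$ modulo $\ZZ$, and
\[ \im\gamma\tau=\frac1{n|z|^2}\ge\frac15. \]
Each function $f_m(\tau)-c_m(-1)q^{-1}$ is bounded on $\im\tau\ge1/5$, and the coefficient of $q^{-1}$ in $Z$ is $1/(4\sin^2(u/2))$. Taking the coefficient of $u^{2g-2}$ in \eqref{jacobi}, we get
\[
f_g(\tau)\ee(-n\tau)=\ee\big((\bar h-nh)/k\big)\,V_g(z)+O(n^C),
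\]
uniformly in the arc, where
\[
\sum_{g\ge0}V_g(z)u^{2g-2}=\frac{z^{10}}{4\sinh^2(u/2z)}\exp\Big(\frac{2\pi}k\Big(nz+\frac1z\Big)+\frac{ku^2}{2\pi z}\Big).
\]
Thus $V_g$ is the product of $\exp(\frac{2\pi}k(nz+1/z))$ with a fixed polynomial in $k$, $z$ and $z^{-1}$.

In the $z$-plane, the arc is a downward segment on the line $\re z=k/n$, and $d\tau=i\,dz/k$. Complete the segment to a rectangle around $0$ whose left side lies on $\re z=-k/n$. On the two horizontal sides, $|z|\ge1/(2Q)$. Hence on all three new sides we have
\[ \frac1{4n^2}\le|z|^2\le\frac5n,\qquad \re\frac{nz}k\le1,\qquad \re\frac1{kz}\le4, \]
and so $V_g=O(n^C)$ there. The integral of $V_g\,d\tau$ over the arc is therefore
\[ \frac{2\pi}k\res_{z=0}V_g(z)\,dz+O(n^C). \]
Substituting $z=v/\sqrt n$ and $w=u\sqrt n$, we see from \eqref{Ggen} that the residue equals $n^{g-13/2}G_g(a_k)$. Summing over the arcs proves the lemma.
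\end{proof}

We now add the multiple covers. Let
\[
C_k(d)=\sum_{l\mid\gcd(k,d)}l^{11}A_{k/l}(Nd^2/l^2).
\]
This function of $d$ has period $k$ and does not depend on $g$. We write it as
\begin{equation}\label{fourier}
C_k(d)=\sum_{j=0}^{k-1}\kappa_{k,j}\,\ee(-jd/k),\qquad\kappa_{k,j}=\frac1k\sum_{d=0}^{k-1}C_k(d)\,\ee(jd/k).
\end{equation}
The second formula defines $\kappa_{k,j}$ for all $j\in\ZZ$.

\begin{prop}\label{propasym}
Let $K\ge1$ and $\alpha_k=2\pi\sqrt N/k$. As $d\to\infty$,
\[
R_{g,d}=\sum_{k\le K}\Big(\frac k{2\pi}\Big)^{2g-14}C_k(d)\,(\alpha_kd)^{2g-13}G_g(\alpha_kd)+O\big(d^Ce^{4\pi\sqrt Nd/K}\big).
\]
\end{prop}
\begin{proof}
Insert Lemma \ref{lemcircle} into Theorem \ref{thmKKV}. The divisor $l$ of $d$ and the index $k'\le\sqrt Nd/l$ contribute
\[
l^{11}(Nd^2)^{g-7}A_{k'}(Nd^2/l^2)\,aG_g(a),\qquad a=\alpha_kd,\quad k=lk'.
\]
We collect the terms with the same $k\le\sqrt Nd$ and use $Nd^2=(ka/2\pi)^2$. Every $a$ which occurs is at least $2\pi$, so $G_g(a)=O(e^{2a})$ by \eqref{bessel}. Hence the terms with $k>K$ are absorbed in the error.
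\end{proof}

\begin{lemm}\label{lemkappa}
We have $\kappa_{k,j}\ne0$ for all $k$ and $j$.
\end{lemm}
\begin{proof}
The term $l=k$ of $C_k(d)$ contributes $k^{10}$ to $\kappa_{k,j}$. The term $l=k/r$ occurs for $r$ values of $d$ modulo $k$, and its contribution has absolute value at most $l^{11}r^2/k=k^{10}r^{-9}$. Since $\sum_{r\ge2}r^{-9}<1$, the total is nonzero.
\end{proof}

\section{Analytic continuation over the K\"ahler moduli space}\label{sec4}
In this section, we sum the expansion of Proposition \ref{propasym} over $d$ and find all singularities of $F_g$.

Let $\sqrt{y^2-1}$ denote the branch on $\CC-[-1,1]$ which is asymptotic to $y$ at infinity. For $\nu\in\ZZ$ and $g\geq 0$, put
\[
\chi_\nu(y)=\frac{\Gamma(\frac12-\nu)}{\sqrt\pi}(y^2-1)^{\nu-\frac12},\qquad \varphi_g=\sum_{m+r=g}\frac{\beta_m}{r!}\,\chi_{13-2m-r}.
\]
The indices $13-2m-r$ in the sum are distinct. So $\varphi_g$ is $\sqrt{y^2-1}$ times a nonzero rational function, whose finite poles lie in $\{\pm1\}$.

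\begin{lemm}\label{lemhankel}
We have
\[ \frac1{2\pi i}\oint_{|y|=2}\varphi_g(y)e^{2ay}dy=a^{2g-13}G_g(a). \]
\end{lemm}
\begin{proof}
This is Hankel's integral for the Bessel function. Indeed, the binomial series gives
\[ \chi_\nu(y)=\sum_{n\ge0}\frac{\Gamma(n-\nu+\frac12)}{\sqrt\pi\,n!}\,y^{2\nu-2n-1}. \]
We integrate term by term and use $4^p\,\Gamma(p+\frac12)=\sqrt\pi\,(2p)!/p!$ for $p=n-\nu\ge0$. It follows that the integral for $\chi_\nu$ equals $a^{-\nu}I_\nu$. For $\nu=13-2m-r$ with $m+r=g$, this is $a^{2g-13}T_{m,r}$.
\end{proof}

The points $\sigma_{k,j}$ in \eqref{Sigma} are distinct, and $\Sigma$ is closed and discrete in $\HH$.

\begin{defi}
For $\sigma=\sigma_{k,j}$, the \emph{singular part} at $\sigma$ is
\[
\Psi_{g,\sigma}(s)=\frac{\kappa_{k,j}}{2\sqrt N}\Big(\frac k{2\pi}\Big)^{2g-13}\varphi_g\big(x_{k,j}(s)\big),\qquad x_{k,j}(s)=\frac{ks-j}{2i\sqrt N}.
\]
\end{defi}

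This function is holomorphic for $\im s>2\sqrt N$, where $\re x_{k,j}>1$. It continues along every path in $\HH-\{\sigma\}$ and changes sign when $s$ goes once around $\sigma$. It is nonzero by Lemma \ref{lemkappa}.

\begin{theo}\label{thmcont}
Let $g\ge0$.
\begin{enumerate}
\item The series $F_g$ converges for $\im s>2\sqrt N$ and continues analytically along every path in $\HH-\Sigma$ which starts in this region.
\item Continue $F_g$ and all $\Psi_{g,\sigma}$ along such a path to a point $s_0$. Then continuation along a loop in $\HH-\Sigma$ based at $s_0$ takes $F_g$ to
\[ F_g-2\sum_{\sigma\in A}\Psi_{g,\sigma}, \]
where $A\subset\Sigma$ is the finite set of points about which the loop has odd winding number.
\end{enumerate}
In particular, each point of $\Sigma$ is a branch point of every branch of $F_g$, and these branch points accumulate at every point of the real axis.
\end{theo}
\begin{proof}
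The convergence follows from Proposition \ref{propasym} with $K=1$. Let $\Omega$ be a bounded convex open set whose closure lies in $\HH$ and which meets the region $\im s>4\sqrt N$. Choose $K$ so that $\im s>2\sqrt N/K$ on $\Omega$. Let $\Sigma_\Omega$ be the set of $\sigma_{k,j}$ with $k\le K$ for which $x_{k,j}(\Omega)$ meets the disc $|y|\le2$. This set is finite and contains $\Sigma\cap\Omega$. We claim that
\begin{equation}\label{decomp}
F_g-\sum_{\sigma\in\Sigma_\Omega}\Psi_{g,\sigma}\quad\text{extends holomorphically to }\Omega.
\end{equation}
Both (1) and (2) follow from the claim, because any path and any loop lie in some $\Omega$, and a loop in $\Omega$ does not wind about points outside $\Omega$.

The error term in Proposition \ref{propasym} contributes a holomorphic function on $\Omega$. For the main terms, observe that $\ee(d(s-j/k))=e^{-2\alpha_kd\,x_{k,j}(s)}$. By \eqref{fourier} and Lemma \ref{lemhankel}, the $k$-th term contributes
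\[
\Big(\frac k{2\pi}\Big)^{2g-14}\sum_{j=0}^{k-1}\frac{\kappa_{k,j}}{2\pi i}\oint_{|y|=2}\frac{\varphi_g(y)\,dy}{e^{2\alpha_k(x_{k,j}(s)-y)}-1}
\]
for $\im s>4\sqrt N$. Here we summed a geometric series, which converges since $\re x_{k,j}(s)>2$.

We have $x_{k,j+k}=x_{k,j}+\pi i/\alpha_k$. Therefore the difference
\[
\frac1{e^{2\alpha_k(x_{k,j}(s)-y)}-1}-\sum_{\substack{j'\equiv j\bmod k\\ \sigma_{k,j'}\in\Sigma_\Omega}}\frac1{2\alpha_k(x_{k,j'}(s)-y)}
\]
has no poles for $s\in\Omega$ and $|y|=2$, and its integral against $\varphi_g$ is holomorphic on $\Omega$. Finally, for $|x|>2$, the integral
\[ \frac1{2\pi i}\oint_{|y|=2}\frac{\varphi_g(y)\,dy}{x-y} \]
is the sum of the terms of negative degree in the Laurent expansion of $\varphi_g(x)$ at infinity. It thus differs from $\varphi_g(x)$ by a polynomial. Since $\frac1{2\alpha_k}=\frac1{2\sqrt N}\cdot\frac k{2\pi}$, we obtain \eqref{decomp}.
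\end{proof}

\begin{exam}\label{exgap}
The point $\sigma_{1,0}$ is the conifold point $t=i/\sqrt N$, where the central charge of $\mathcal O_S$ vanishes. The most singular term of $\varphi_g$ is $\beta_g\chi_{13-2g}$. So the singular part of $F_g$ begins with a nonzero multiple of
\[ (s-\sigma_{1,0})^{2-2g+\frac{21}2}. \]
For the quintic and $g\geq 2$, the leading exponent in the conifold coordinate is $2-2g$ by \cite{CGYZ}.

More generally, the central charge of a Mukai vector $(k,bH,c)$ of square $-2$ and rank $k>0$ vanishes at $\sigma_{k,2Nb}$. Such a vector exists exactly when $k$ divides $Nb^2+1$. All the other points of $\Sigma$, for instance $\sigma_{1,1}$, are branch points at which no spherical class has vanishing central charge.
\end{exam}

\section{Algebraic independence of the potentials}\label{sec5}
In this section, we prove the main result. Recall that $\cM$ is the field of all meromorphic functions on $\HH$. The group $GL_2^+(\QQ)$ acts on the variable $s\in\HH$ by M\"obius transformations, and $F_g^{(m)}$ denotes the $m$-th derivative in $s$.

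\begin{theo}\label{thmmain}
Let $\gamma_1,\dots,\gamma_n\in GL_2^+(\QQ)$ be such that the cusps $\gamma_\mu^{-1}(\infty)$ are distinct. Let $U\subset\HH$ be a disc with $\gamma_\mu(U)\cap\Sigma=\emptyset$ for all $\mu$. For each $\mu$, continue all the potentials to $\gamma_\mu(U)$ along one path. Then the functions
\[
F_g^{(m)}\circ\gamma_\mu,\qquad g\ne1,\quad m\ge0,\quad 1\le\mu\le n,
\]
on $U$ are algebraically independent over $\cM$.
\end{theo}

Together with Lemma \ref{lemg1}, this determines all algebraic differential relations among the potentials.

\begin{coro}\label{corfg}
\begin{enumerate}
\item For $g\ge0$, the potential $F_g$ satisfies no nonzero algebraic differential equation with coefficients in $\cM$.
\item For $g\ge2$, the potential $F_g$ is transcendental over the differential field generated by $\cM$ and the potentials of all other genera.
\item There is no finite set of germs such that every $F_g$ is a polynomial in these germs with coefficients in $\cM$.
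\end{enumerate}
\end{coro}
\begin{proof}
Take $n=1$ and $\gamma_1=1$ in Theorem \ref{thmmain}, and use Lemma \ref{lemg1} for genus one. This gives (1) and (2). For (3), a finitely generated extension of $\cM$ has finite transcendence degree.
\end{proof}

\subsection{Linear independence of the Bessel sums}

\begin{prop}\label{proplin}
The functions $G_g(a)$ with $g\ne1$ are linearly independent over $\CC$.
\end{prop}
\begin{proof}
By \eqref{bessel}, $T_{0,r}\sim a^{-r}e^{2a}/\sqrt{4\pi a}$, so the functions $T_{0,r}$ for $r\ge0$ are linearly independent. The recurrence in \eqref{bessel} reads
\[
T_{m,r}=T_{m-1,r}+(14-2m-r)\,T_{m-1,r+1}\qquad(m\ge1).
\]
Write $[x]_m=x(x-1)\cdots(x-m+1)$. By induction on $m$, if $m+r=g$ then $T_{m,r}$ is an integral linear combination of $T_{0,0},\dots,T_{0,g}$ in which $T_{0,g}$ has coefficient $[13-g]_m$. Hence
\begin{equation}\label{triangular}
G_g\in\frac{L_g}{g!}\,T_{0,g}+\sum_{r<g}\QQ\,T_{0,r},\qquad L_g=\sum_{m=0}^g\beta_m\,[g]_m\,[13-g]_m.
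\end{equation}

For $g\ge14$, every term of $L_g$ is positive, because both $\beta_m$ and $[13-g]_m$ have sign $(-1)^m$. For $0\le g\le13$, we have $L_g=L_{13-g}$. The values that we need are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccc}
g&0&1&2&3&4&5&6\\ \hline
\beta_g&1&-\frac1{12}&\frac1{240}&-\frac1{6048}&\frac1{172800}&-\frac1{5322240}&\frac{691}{118879488000}\\
L_g&1&0&\frac1{12}&\frac1{28}&\frac1{50}&\frac1{66}&\frac{4871}{360360}
\end{array}
\]
For example, $L_6=1-\frac72+\frac{21}4-\frac{25}6+\frac74-\frac{15}{44}+\frac{691}{32760}$. Thus $L_g=0$ exactly when $g=1$ or $g=12$. By \eqref{triangular}, it remains to show that $G_{12}$ is not in the span of $G_0,G_2,\dots,G_{11}$.

Let $\ZZ_{(23)}$ be the ring of rational numbers whose denominators are prime to $23$, and let
\[ M=\bigoplus_{r=0}^{11}\ZZ_{(23)}\,T_{0,r}. \]
By the von Staudt-Clausen theorem, $\beta_m\in\ZZ_{(23)}$ for $m\le10$ and for $m=12$, while $\beta_{11}=-21B_{22}/22!\notin\ZZ_{(23)}$. The recurrence in \eqref{bessel} gives
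\begin{equation}\label{small}
T_{11,0}=I_9,\quad T_{11,1}=\frac{I_9-I_{11}}{10},\quad G_0=I_{13},\quad G_2=\frac{I_9}{2640}+\frac{I_{13}}{264},
\end{equation}
and $I_{11}=T_{0,0}+12\,T_{0,1}$. All these functions lie in the span of $T_{0,0},T_{0,1},T_{0,2}$. Put
\[ G_{11}'=G_{11}-\beta_{11}T_{11,0},\qquad G_{12}'=G_{12}-\beta_{11}T_{11,1}. \]
Both belong to $M$; for $G_{12}'$ this uses $L_{12}=0$. The nonzero values of $L_g$ in the table are units of $\ZZ_{(23)}$. By \eqref{triangular}, the functions
\[ G_0,\ I_{11},\ G_2,\ G_3,\ \dots,\ G_{10},\ G_{11}' \]
therefore form a basis of $M$.

Let $\Lambda$ be the linear form on the $\CC$-span of $M$ which gives the coefficient of $I_{11}$ in this basis. By \eqref{small}, $\Lambda(I_9)=0$. So $\Lambda$ vanishes on $G_0,G_2,\dots,G_{11}$. On the other hand,
\[ \Lambda(G_{12})=\Lambda(G_{12}')-\frac{\beta_{11}}{10}\ne0, \]
because the first term lies in $\ZZ_{(23)}$ and the second does not.
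\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}
We need only the branch points
\[ \sigma_{\ell,\ell b}=b+\frac{2i\sqrt N}{\ell},\qquad\ell\text{ prime},\quad b\in\ZZ. \]
For $\ell_0\ge1$, let $\Sigma(\ell_0)$ be the set of these points with $\ell>\ell_0$. The first lemma separates the branch points belonging to different cusps.

\begin{lemm}\label{lemprivate}
Suppose $\delta\in GL_2^+(\QQ)$ does not fix $\infty$. Then $\delta(\Sigma(\ell_0))\cap\Sigma=\emptyset$ for $\ell_0$ sufficiently large.
\end{lemm}
\begin{proof}
After scaling, $\delta$ has integer entries and bottom row $(c,d)$ with $c\ne0$. For $\sigma=\sigma_{\ell,\ell b}$,
\[
\frac{2\sqrt N}{\im\delta\sigma}=\frac{\ell^2(cb+d)^2+4Nc^2}{\ell\,\det\delta}.
\]
If $\delta\sigma\in\Sigma$, this number is an integer, and then $\ell$ divides $4Nc^2$.
\end{proof}

The second lemma says that the singular parts at these points fill out every jet space.

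\begin{lemm}\label{lemspan}
Let $E$ be a finite set of pairs $(g,m)$ with $g\ne1$, and let $\ell_0\geq 1$. Continue all singular parts along one path to a point $s_1\in\HH-\Sigma$. Then the vectors
\[ \big(\Psi_{g,\sigma}^{(m)}(s_1)\big)_{(g,m)\in E},\qquad\sigma\in\Sigma(\ell_0), \]
span $\CC^E$, even after finitely many of them are removed.
\end{lemm}
\begin{proof}
Suppose $\sum_E p_{g,m}\Psi^{(m)}_{g,\sigma}(s_1)=0$ for all but finitely many $\sigma\in\Sigma(\ell_0)$. Put $p'_{g,m}=(2\pi)^{-2g}(2i\sqrt N)^{-m}p_{g,m}$. By Lemma \ref{lemkappa}, the relation for $\sigma_{\ell,\ell b}$ says that
\begin{equation}\label{rel}
\sum_Ep'_{g,m}\,\ell^{2g+m}\varphi_g^{(m)}(x)=0\qquad\text{at }x=\frac{\ell(s_1-b)}{2i\sqrt N}.
\end{equation}
The left side is $\sqrt{x^2-1}$ times a rational function of $x$. For a fixed prime $\ell>\ell_0$, it vanishes at infinitely many $x$, and hence identically. As there are infinitely many such primes, the coefficient of each power of $\ell$ in \eqref{rel} vanishes. That is, for each integer $w$,
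\[ \sum_{2g+m=w}p'_{g,m}\,\varphi_g^{(m)}=0. \]
Multiply by $e^{2ax}$ and integrate by parts over the circle $|x|=2$. By Lemma \ref{lemhankel},
\[ a^{w-13}\sum_{2g+m=w}(-2)^mp'_{g,m}\,G_g(a)=0. \]
Each $g$ occurs at most once in this sum. By Proposition \ref{proplin}, all $p'_{g,m}$ are zero.
\end{proof}

We now prove Theorem \ref{thmmain}. Suppose that a nonzero polynomial $P$ with coefficients in $\cM$ vanishes on the functions $F_g^{(m)}\circ\gamma_\mu$, where $(g,m)$ runs over a finite set $E$ with $g\neq 1$. Let $D\ge1$ be the total degree of $P$. Choose $s_0\in U$ at which all coefficients of $P$ are finite and the part of degree $D$ is nonzero. Evaluating the coefficients at $s_0$ gives a polynomial $P_0$ of degree $D$ on $V=(\CC^E)^{\oplus n}$. It vanishes at the vector
\[ v=\big(F_g^{(m)}(\gamma_\mu s_0)\big)\in V. \]

For $\mu'\neq\mu$, the transformation $\gamma_{\mu'}\gamma_\mu^{-1}$ does not fix $\infty$. Choose $\ell_0$ so that Lemma \ref{lemprivate} holds for all of these, and let
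\[ \Pi=\bigcup_{\mu=1}^n\gamma_\mu^{-1}(\Sigma(\ell_0)). \]
A point $p=\gamma_\mu^{-1}(\sigma)$ with $\sigma\in\Sigma(\ell_0)$ does not lie in $\gamma_{\mu'}^{-1}(\Sigma)$ for any $\mu'\ne\mu$. Let $w_p\in V$ be the vector whose $\mu$-th component is $\big(-2\Psi^{(m)}_{g,\sigma}(\gamma_\mu s_0)\big)_{(g,m)\in E}$ and whose other components are zero. By Lemma \ref{lemspan}, the vectors $w_p$ for $p\in\Pi$ span $V$, even after finitely many are removed.

Let $\Sigma'$ be the union of the sets $\gamma_\mu^{-1}(\Sigma)$ and the poles of the coefficients of $P$. It is closed and discrete in $\HH$. Given a finite set $A\subset\Pi$, choose a loop in $\HH-\Sigma'$ based at $s_0$, with winding number one about the points of $A$ and zero about all other points of $\Sigma'$. We continue the relation $P=0$ along this loop. The coefficients of $P$ are single valued, so Theorem \ref{thmcont} gives
\begin{equation}\label{flip}
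P_0\Big(v+\sum_{p\in A}w_p\Big)=0.
\end{equation}

Let $\widetilde P$ be the symmetric $D$-linear form on $V$ such that $\widetilde P(w,\dots,w)$ is the part of degree $D$ of $P_0(w)$. Let $p_1,\dots,p_D\in\Pi$ be distinct. Taking the alternating sum of \eqref{flip} over all subsets $A$ of $\{p_1,\dots,p_D\}$, we find
\[ D!\,\widetilde P(w_{p_1},\dots,w_{p_D})=0. \]
Fix $p_1,\dots,p_{D-1}$. The remaining vectors $w_{p_D}$ span $V$, so the last argument can be replaced by an arbitrary vector of $V$. Repeating this for the other arguments in turn, we get $\widetilde P=0$. This contradicts $\deg P_0=D$ and proves Theorem \ref{thmmain}. \qed

\section{The LG side of the quartic surface}\label{sec6}
In this section, we let $N=2$, so that $s=4t$, and deduce that the reduced theory has no LG phase.

We first recall the K\"ahler moduli space of the quartic (See \cite{LY,Dol}). The mirror family is obtained from the pencil $\sum x_i^4-\psi\prod x_i=0$. Its periods are spanned by $\varpi$, $t\varpi$ and $t^2\varpi$, where
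\[ \varpi=\sum_{d\ge0}\frac{(4d)!}{(d!)^4}\,\psi^{-4d}. \]
As functions of $t$, the period $\varpi$ is a modular form of weight two, and $\psi^4$ is a Hauptmodul for $\Gamma_0(2)^+$. In particular, $\psi^4$, the periods and all their derivatives belong to $\cM$. The Gepner point $\psi=0$ is the elliptic point $t=(-1+i)/2$ of order four. In our coordinate, this point and a generator of its stabilizer are
\[ s_*=-2+2i,\qquad\gamma(s)=-\frac8{s+4}. \]
Since $\im s_*$ is rational, $s_*\notin\Sigma$. So by Theorem \ref{thmcont}, all potentials continue to holomorphic germs at $s_*$. We fix a path for this continuation and let
\[ \cK=\cM\big(F_g^{(m)}\mid g,m\ge0\big), \]
a subfield of the field of meromorphic germs at $s_*$.

Next we recall what a correspondence would assert. A $4$-spin curve of genus $g$ with $m$ marked points of multiplicity $2$ exists only if $4$ divides $2g-2-m$ (See \cite{FJR}). Hence, whatever cycles are integrated over the moduli stacks of such curves, the resulting potential $\Phi_g(\xi)=\sum_m\theta_{g,m}\xi^m/m!$ satisfies
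\[ \Phi_g(i\xi)=(-1)^{g-1}\Phi_g(\xi). \]
The LG mirror coordinate $\xi$ is the ratio of the periods with exponents $2$ and $1$ at $\psi=0$ (See \cite{CIR}). So $\xi\in\cM$ and $\xi\circ\gamma=\pm i\xi$. As a germ at $s_*$, a convergent LG potential thus satisfies $\Phi_g\circ\gamma=(-1)^{g-1}\Phi_g$, and its $\xi$-derivatives satisfy similar equations.

On the other hand, the correspondences known in dimensions one and three express the genus $g$ LG potential, or one of its derivatives, as a polynomial in the GW potentials of genus at most $g$ and their derivatives. The coefficients are built from periods, and the genus $g$ potential really occurs. The following definition keeps only a weak form of these two properties.

\begin{defi}
An \emph{LG potential} for the reduced theory of the quartic is a meromorphic germ $\Phi$ at $s_*$ such that
\begin{enumerate}
\item $\Phi\circ\gamma=\rho\,\Phi$ for some $\rho\in\cM$;
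\item $\Phi$ is algebraic over $\cK$.
\end{enumerate}
We call $\Phi$ \emph{trivial} if it is algebraic over $\cM$.
\end{defi}

\begin{theo}\label{thmLG}
Every LG potential for the reduced theory of the quartic is trivial. In particular, a nonconstant polynomial over $\cM$ in the functions $F_g^{(m)}$ with $g\ne1$ and $m\geq 0$ never satisfies the selection rule {\rm(1)}.
\end{theo}
\begin{proof}
Let
\[ X=\{F_g^{(m)}\mid g\ne1,\ m\ge0\},\qquad X'=\{f\circ\gamma\mid f\in X\}. \]
By Lemma \ref{lemg1}, $\cK=\cM(X)$. Since $\gamma$ does not fix $\infty$, Theorem \ref{thmmain} shows that $X$ and $X'$ are disjoint and that $X\cup X'$ is algebraically independent over $\cM$.

Let $\Phi$ be an LG potential. Pull-back by $\gamma$ preserves $\cM$, so (2) implies that $\Phi\circ\gamma$ is algebraic over $\cM(X')$. By (1) and (2), it is also algebraic over $\cM(X)$. Choose finite subsets $Y\subset X$ and $Y'\subset X'$ over which it is algebraic. If $\Phi\circ\gamma$ were transcendental over $\cM$, then $\cM(Y\cup Y')$ would have transcendence degree at most $|Y|+|Y'|-1$ over $\cM$, which is false. Hence $\Phi\circ\gamma$, and so $\Phi$, is algebraic over $\cM$.

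The last assertion follows because a nonconstant polynomial in the elements of $X$ is transcendental over $\cM$.
\end{proof}

\begin{rema}
The proof uses only that $\gamma$ is rational and moves the cusp $\infty$. So for every degree $2N$, the reduced potentials are algebraically independent from their transforms by any element of $\Gamma_0(N)^+$, acting on $t$, which moves the large radius limit. An example is the involution $t\mapsto-1/(Nt)$ induced by the spherical twist along $\mathcal O_S$.
\end{rema}

\begin{rema}\label{remNL}
Theorem \ref{thmLG} does not conflict with the LG/CY correspondence for K3 fibered CY 3-folds. By \cite{MP}, the fiber class potential of a complete family of K3 surfaces receives contributions from all classes on the Noether-Lefschetz fibers, weighted by the coefficients of a modular form of weight $21/2$. Sums of this kind are the automorphic lifts of \cite{HM,MM,Bor98}. The potential $F_g$ is only the part coming from the constant term of that modular form. The weight $21/2$ is the shift in the exponent which we found in Example \ref{exgap}.
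\end{rema}

\end{document}
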